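\documentclass[aps,pre,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Tuning limit cycles to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corrections to a renormalization group limit cycle are removed to all
orders by tuning the initial Hamiltonian. In the discrete model of
G{\l}azek and Wilson, a $2\times2$ block of matrix elements was known to
suffice for cancelling two irrelevant operators. We determine exactly how
many can be cancelled by a $K\times K$ block, for every $K$ and all
parameters of the model. The fixed point is an explicit continued fraction,
and the only obstacle to tuning is a sum rule. The answer is $2K-O(1)$ in
general and exactly $2K-2$ in the original example, where the corrections
to the geometric series of bound states then shrink by $8^{2K-1}$ per
cycle. We also settle, for zero-range pair forces, the question of whether
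the three-body limit cycle can be tuned. An explicit local three-body force
gives three resonant bosons a ground state and an exactly geometric series
of bound states. The force decays exponentially at the fastest possible
rate, and no hyperradial force of finite range has the same effect.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A renormalization group (RG) trajectory can end on a closed orbit
\cite{Ken}. The bound states of the Hamiltonian, if it has any near
threshold, then approach a geometric series. The best known example is the
system of three bosons with resonant pair forces \cite{Efimov,BHvK}. The
simplest is the matrix model of G{\l}azek and Wilson \cite{letter,GW}. They
showed that its cycle has one marginal operator and infinitely many
irrelevant ones, in Wegner's sense \cite{Wegner}, with eigenvalues
$r^{-1},r^{-2},\dots$, where $r$ is the energy scale factor of one cycle.
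By adjusting four matrix elements they cancelled the first two irrelevant
operators, which improved the convergence of the bound states from $r^{-1}$
to $r^{-3}$ per cycle. They also warned that tuning is a non-linear problem
that need not have a solution, and left open whether it has one in the
three-body case.

The model has since been extended to superconductivity \cite{LRS}, solved
by the Bethe ansatz \cite{DL}, treated with the similarity RG
\cite{Glazek07}, and used in studies of fractal eigenstates \cite{LG}. We
know of no work that carries the tuning further. In the three-body problem
with zero-range pair forces, the irrelevant perturbations have been
classified \cite{BB}, and two kinds of Hamiltonians are available. Those of
Minlos and Faddeev \cite{MF} have exactly geometric spectra but no ground
state. Those with a repulsive three-body regulator \cite{YB,BCFT,FFT} have
a ground state, but the geometric law is obtained at best asymptotically.
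This was proved for a hard core in Ref.~\cite{FFT}, and the deviations were
computed for hard and power-law cores in Ref.~\cite{YB}.

Our first purpose is to solve the tuning problem of the model completely.
The Hamiltonian is
\begin{equation}
\label{H}
H_{mn}=(E_mE_n)^{1/2}\,(\delta_{mn}-g-ih\,s_{mn}),\qquad
E_n=b^n,\qquad -\infty<m,n\le N,
\end{equation}
where $b>1$, $g$ is real, $h>0$, and $s_{mn}$ is the sign of $m-n$, with
$s_{nn}=0$. We write $h=\tan\beta$. A limit cycle of period $p\ge3$ occurs
for $\beta=\pi/p$, and then $r=b^p$. Tuning means replacing the $K\times K$
block with the largest subscripts by an arbitrary Hermitian matrix $A$,
while all other elements stay the same. We find necessary and sufficient
conditions, in closed form, for any given number of irrelevant operators to
be removable, and we construct the blocks that remove them.

Our second purpose is to tune the three-body cycle. There we remove all the
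irrelevant operators of the Efimov channel at once. The resulting
Hamiltonian has a local three-body force, a ground state, and an exactly
geometric series of bound states.

Several tools are borrowed. Jacobi matrices with a rank-one imaginary part
were analyzed by Arlinskii and Tsekanovskii \cite{AT}. Pad\'e approximants
of basic hypergeometric series are classical \cite{AGJ,GR}. The removal of
bound states without a change of phase shifts is due to Baye \cite{Baye},
and is a form of the double commutation method \cite{AM,GT}; a version for
infinite sets of negative spectrum on the line appears in
Ref.~\cite{Rybkin}. Exactly geometric spectra with a ground state also
occur for the self-similar potentials of Shabat and Spiridonov \cite{SS}.
Those are reflectionless potentials on a line, whereas here the Efimov
potential is given and may be changed only at short distances.

Section~\ref{sec:RG} sets up the RG for an arbitrary block.
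Section~\ref{sec:cf} writes the fixed point as a continued fraction, and
Section~\ref{sec:bs} relates the irrelevant operators to the bound states.
Section~\ref{sec:sum} derives the sum rule, which is used in
Section~\ref{sec:tune} to solve the tuning problem. The three-body force is
constructed in Section~\ref{sec:3b}, and Section~\ref{sec:range} shows that
its range cannot be reduced. Section~\ref{sec:c} concludes.

\section{Renormalization group}
\label{sec:RG}

We choose the unit of energy so that $N=K$. The block then involves the
states $1,\dots,K$. The energy eigenvalue is denoted by $x$, and $e$ is the
vector with components $E_1^{1/2},\dots,E_K^{1/2}$. Gaussian elimination of
the whole block leaves a Hamiltonian of the form (\ref{H}) on the states
$n\le0$, with the same $h$ and with $g$ replaced by
\begin{equation}
g(x)=g+(g^2+h^2)\,m(x),\qquad m(x)=e^\dagger(A-x)^{-1}e .
\end{equation}
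As in Ref.~\cite{GW}, we put $g(x)=h\tan\alpha(x)$. All angles of this kind
are defined modulo $\pi$. Let
\begin{equation}
\label{Z}
Z=A+(g+ih)\,ee^\dagger .
\end{equation}
We have $h\pm ig(x)=(h\pm ig)[1+(g\pm ih)m(x)]$. The formula for the
determinant of a rank-one perturbation therefore gives
\begin{equation}
\label{alpha}
e^{2i\alpha(x)}=\frac{h+ig}{h-ig}\;\frac{\det(Z-x)}{\det(Z^\dagger-x)} .
\end{equation}
Real eigenvalues of $Z$ cancel in this ratio. Hence $\alpha(x)$ is analytic
on the real axis, also where $g(x)$ is infinite.

For a single unmodified state of energy 1, $Z$ is the number $1+ih$. Put
$\xi=1/(1+ih)$. One further RG step multiplies Eq.~(\ref{alpha}) by
$e^{2i\beta}(1-\xi x)/(1-\bar\xi x)$, and the energy is then measured in a
unit that is $b$ times smaller. The function
\begin{equation}
\label{F}
F(x)=\prod_{j=1}^\infty\frac{1-\xi x/b^j}{1-\bar\xi x/b^j}
\end{equation}
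satisfies $F(bx)=F(x)(1-\xi x)/(1-\bar\xi x)$. So if we write
\begin{equation}
\label{D}
e^{2i\alpha(x)}=e^{2i\alpha(0)}\,F(x)\,e^{2iD(x)},\qquad
D(x)=\sum_{k\ge1}d_kx^k ,
\end{equation}
the RG step becomes exactly linear,
\begin{equation}
\alpha(0)\to\alpha(0)+\beta,\qquad d_k\to b^{-k}d_k .
\end{equation}
This is the structure found in Appendix C of Ref.~\cite{GW}. The angle
$\alpha(0)$ is the marginal coupling, the limit cycle is $D=0$, and $d_k$
is the amplitude of the irrelevant operator with Wegner eigenvalue
$r^{-k}$. We say that the block \emph{removes $L$ operators} if
$d_1=\dots=d_L=0$.

The amplitudes $d_k$ depend only on $Z$, so the value of $g$ plays no role
in tuning. What distinguishes $Z$ from an arbitrary matrix is its imaginary
part $h\,ee^\dagger$, which has rank one and a prescribed trace,
\begin{equation}
\label{sigma}
\operatorname{Im}\operatorname{tr}Z=\sigma_K\equiv h\,(b+b^2+\dots+b^K).
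\end{equation}

\section{The fixed point as a continued fraction}
\label{sec:cf}

We first bring $Z$ to a standard form (compare Ref.~\cite{AT}). Consider
the smallest subspace that contains $e$ and is invariant under $A$, and let
$k\le K$ be its dimension. Its orthogonal complement decouples from the
rest of $H$ and drops out of Eqs.~(\ref{alpha}) and (\ref{sigma}). On the
subspace itself $Z$ has no real eigenvalue, since the eigenvector would be
orthogonal to $e$ and hence an eigenvector of $A$ lying in the complement.
The inverse $Y=Z^{-1}$ thus exists there, and
$Y-Y^\dagger=-2ih\,(Ye)(Ye)^\dagger$.

Apply the Lanczos procedure to the Hermitian part of $Y$, starting from the
unit vector $|0\rangle$ along $Ye$. The procedure cannot stop before $k$
steps, because $Y$ would then have a real eigenvalue. It gives
\begin{equation}
\label{Y}
Y=J-i\gamma\,|0\rangle\langle0| ,\qquad \gamma>0,
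\end{equation}
where $J$ is a real tridiagonal matrix with diagonal elements
$a_0,\dots,a_{k-1}$ and off-diagonal elements
$\sqrt{c_1},\dots,\sqrt{c_{k-1}}$, all $c_j$ being positive.

Conversely, take any matrix (\ref{Y}) of size $k\le K$. An eigenvector with
a real eigenvalue would have a vanishing first component, and so would
vanish. All eigenvalues of $Y$ therefore lie in the open lower half-plane.
The imaginary part of $Y^{-1}$ is
$\gamma\,Y^{-1}|0\rangle\langle0|(Y^{-1})^\dagger$. Suppose that
\begin{equation}
\label{constraint}
\operatorname{Im}\operatorname{tr}Y^{-1}=\sigma_K .
\end{equation}
Then the vectors $\sqrt\gamma\,Y^{-1}|0\rangle$ and $\sqrt h\,e$ have the
same length. Complete $Y^{-1}$ to a $K\times K$ matrix by positive diagonal
entries, and apply a unitary transformation that takes the first vector to
the second. Call the result $Z$. Then $A=Z-(g+ih)ee^\dagger$ is Hermitian.
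Equation~(\ref{constraint}) is thus the \emph{only} condition for $Y$ to
come from a $K\times K$ block.

By Eq.~(\ref{alpha}),
$e^{2i[\alpha(x)-\alpha(0)]}=\det(1-xY)/\det(1-xY^\dagger)$, or
\begin{equation}
\label{cf}
\tan[\alpha(x)-\alpha(0)]=\gamma x\,\langle0|(1-xJ)^{-1}|0\rangle
=\cfrac{\gamma x}{1-a_0x-\cfrac{c_1x^2}{1-a_1x-\cfrac{c_2x^2}{1-\cdots}}}\;,
\end{equation}
where the fraction terminates with $c_k=0$. Arrange its coefficients in the
sequence
\begin{equation}
\label{seq}
\gamma,\ a_0,\ c_1,\ a_1,\ c_2,\ a_2,\ \dots
\end{equation}
The coefficient of $x^l$ in Eq.~(\ref{cf}) depends only on the first $l$
entries. It is affine in the $l$th entry, with a slope equal to $\gamma$
times the product of the preceding $c$'s.

The fixed point $F$ has an expansion of the same form that does not
terminate. Define
\begin{equation}
t_n=\frac{b^n-1}{b^n+1},\qquad
\varepsilon_n=\frac{b^{n-1}}{(1+h^2)(b^{2n-1}-1)} .
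\end{equation}
Appendix~\ref{A} shows that its coefficients are
\begin{equation}
\label{star}
\gamma^*=h\varepsilon_1,\qquad
a_n^*=\varepsilon_{n+1}(t_n+t_{n+1}),\qquad
c_n^*=\varepsilon_n\varepsilon_{n+1}(t_n^2+h^2).
\end{equation}
It follows that \emph{a block removes $L$ operators if and only if the
first $L$ entries of the sequence (\ref{seq}) have the values
(\ref{star})}. Since $c_k=0$ and $c_k^*>0$, no block removes more than
$2k\le2K$ operators.

\section{Corrections to the bound-state spectrum}
\label{sec:bs}

We now derive the effect of the first remaining operator on the bound
states. In this section $\beta=\pi/p$.

Let $\hat e$ have components $E_n^{1/2}$ for all $n\le K$. The operator
$H+(g+ih)\hat e\hat e^\dagger$ is block triangular. Its diagonal consists
of $Z$ and the numbers $z_n=b^n(1+ih)$, $n\le0$. Applying the rank-one
determinant formula to this operator and to its adjoint, one finds for real
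$x\ne0$ that
\begin{equation}
h\det(1-H/x)=\operatorname{Re}\Big[(h+ig)\det(1-Z/x)
\prod_{n\le0}(1-z_n/x)\Big].
\end{equation}
The determinant on the left exists because $\sum_{m,n}|H_{mn}|$ is finite.
With Eq.~(\ref{D}), the condition for a small negative $x$ to be an
eigenvalue is
\begin{equation}
\label{quant}
\alpha(0)+\Theta(x)+D(x)=\frac\pi2\pmod\pi,\qquad
\Theta(x)=\sum_{n\ge1}\arg\Big(1-\frac{x}{z_n}\Big)
+\sum_{n\le0}\arg\Big(1-\frac{z_n}{x}\Big),
\end{equation}
where $z_n=b^n(1+ih)$ for all $n$. A shift of the summation index gives
$\Theta(x/b)=\Theta(x)+\beta$, so that $\Theta(x/r)=\Theta(x)+\pi$.
Moreover,
\begin{equation}
S(x)\equiv-x\,\Theta'(x)=\sum_{n=-\infty}^\infty
\frac{h\,b^n|x|}{(b^n+|x|)^2+h^2b^{2n}}
\end{equation}
is positive, smooth, and periodic in $\ln|x|$ with period $\ln b$.

For $D=0$, the solutions of Eq.~(\ref{quant}) therefore form one geometric
series, $x_j^*=x_0^*r^{-j}$. For a block that removes exactly $L$
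operators, $D$ and $xD'$ are of order $x^{L+1}$. The left-hand side of
Eq.~(\ref{quant}) is then still monotonic near zero, and there is one
solution near each small $x_j^*$. Expansion in $\ln(x_j/x_j^*)$ gives
\begin{equation}
\label{rate}
\frac{x_j}{x_j^*}=1+\frac{d_{L+1}}{S(x_0^*)}\,(x_j^*)^{L+1}
+O\big(r^{-(L+2)j}\big).
\end{equation}
The corrections to the geometric series thus shrink asymptotically by
exactly the factor $r^{L+1}$ per cycle.

\section{A sum rule for the block}
\label{sec:sum}

It remains to express Eq.~(\ref{constraint}) in terms of the sequence
(\ref{seq}). Define
\begin{equation}
\label{u}
u_0=1,\qquad u_1=-a_0+i\gamma,\qquad u_{j+1}=-a_ju_j-c_ju_{j-1},
\end{equation}
and
\begin{equation}
\theta_j=\arg u_j \pmod \pi,\qquad
\ell_j=\frac{|u_j|^2}{\gamma\,c_1\cdots c_j}.
\end{equation}
The recursion implies
$\operatorname{Im}(u_{j+1}\bar u_j)=\gamma c_1\cdots c_j>0$ for $j<k$, so
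consecutive angles are different. If only the last coefficient $a_{k-1}$ is
varied, $\theta_k$ takes every value except $\theta_{k-1}$, while the
earlier angles and $\ell_0,\dots,\ell_{k-1}$ do not change.

Let $f_j=u_j/(c_1\cdots c_j)^{1/2}$ for $j<k$. By Eq.~(\ref{u}), all
components of $Yf$ vanish except the last, which is a real multiple of
$u_k$. Put $\theta=\theta_k$ and $v_j=\operatorname{Im}(e^{-i\theta}f_j)$.
Since $J$ is real, $Jv=\gamma\cos\theta\,|0\rangle$. Also
$v_0=-\sin\theta$, and hence $Yv=\gamma e^{i\theta}|0\rangle$. This
determines $Y^{-1}|0\rangle$. Because
$\operatorname{Im}\operatorname{tr}Y^{-1}=\gamma\|Y^{-1}|0\rangle\|^2$,
Eq.~(\ref{constraint}) becomes the sum rule
\begin{equation}
\label{sumrule}
\sigma_K=\sum_{j=0}^{k-1}\ell_j\sin^2(\theta-\theta_j),\qquad
\theta=\theta_k .
\end{equation}
All terms are non-negative, and the last one is positive.

The first $n$ terms involve, besides $\theta$, only the first $2n-1$
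entries of the sequence (\ref{seq}). If $2n-1$ operators are removed, these
entries have their fixed-point values, and the $n$ terms add up to a known
function. Appendix~\ref{B} gives
\begin{equation}
\label{T}
T_n(\theta)\equiv\sum_{j=0}^{n-1}\ell_j^*\sin^2(\theta-\theta_j^*)
=\frac{\mu_n}{2}\left[\frac{t_n}{t_1}-\operatorname{Re}\left(
e^{2i(\theta-\theta^*_{n-1})}\,\frac{t_n+ih}{t_1+ih}\right)\right],
\qquad
\mu_n=\frac{(1+h^2)\,b\,(b^n-b^{-n})}{h\,(b+1)} .
\end{equation}
The maximum and minimum of $T_n$, and its value at $\theta_n^*$, are
\begin{equation}
\label{lambda}
\lambda_n^\pm=\frac{\mu_n}{2}\left[\frac{t_n}{t_1}\pm
\sqrt{\frac{t_n^2+h^2}{t_1^2+h^2}}\,\right],\qquad
\lambda_n^0=\frac{\mu_n}{2}\,\frac{h^2(t_n+t_1)}{t_1(t_1^2+h^2)} .
\end{equation}
We will need two facts about these numbers. First,
$e^{2i(\theta_n^*-\theta_{n-1}^*)}=(t_n-ih)/(t_n+ih)$, and
$(t_n-ih)/(t_1+ih)$ is not real. Hence
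$\lambda_n^-<\lambda_n^0<\lambda_n^+$. Second, every positive value in
$[\lambda_n^-,\lambda_n^+]$ is taken at some $\theta\ne\theta_{n-1}^*$. For
$n=1$ this holds because $T_1(\theta_0^*)=0$. For $n\ge2$ it holds because
$(t_n+ih)/(t_1+ih)$ is not real, so that $\theta^*_{n-1}$ is not an
extremum and $T_n$ takes its value there twice.

\section{Tuning to a cycle}
\label{sec:tune}

We can now state the solution of the tuning problem. It holds for all
$b>1$, $h>0$, real $g$, and $K\ge1$.

\medskip\noindent
\emph{(a) Let $1\le n<K$. A $K\times K$ block that removes $2n-1$ operators
exists if and only if $\sigma_K\ge\lambda_n^-$. One that removes $2n$
operators exists if and only if $\sigma_K>\lambda_n^-$.}

\smallskip\noindent
\emph{(b) A block that removes $2K-1$ operators exists if and only if
$\lambda_K^-\le\sigma_K\le\lambda_K^+$. One that removes $2K$ exists if and
only if $\sigma_K=\lambda_K^0$. None removes $2K+1$.}
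\medskip

To see that the conditions are necessary, suppose that $2n-1$ operators are
removed, where $n\le K$. Then $k\ge n$, and Eq.~(\ref{sumrule}) gives
$\sigma_K\ge T_n(\theta)\ge\lambda_n^-$. If $k>n$, the first inequality is
strict. If $k=n$, which is forced when $n=K$, then $\sigma_K=T_n(\theta)$
lies in $[\lambda_n^-,\lambda_n^+]$. If $k=n$ and $2n$ operators are
removed, then also $\theta=\theta_n^*$, and
$\sigma_K=\lambda_n^0>\lambda_n^-$. The last assertion of (b) was obtained
in Section~\ref{sec:cf}.

To see that they are sufficient, suppose first that
$\lambda_n^-\le\sigma_K\le\lambda_n^+$. Take $k=n$ and give the first
$2n-1$ entries their fixed-point values. There is an angle
$\theta\neq\theta^*_{n-1}$ with $T_n(\theta)=\sigma_K$, and $a_{n-1}$ can
be chosen to produce it. For $\sigma_K=\lambda_n^0$ we may take
$a_{n-1}=a_{n-1}^*$. Suppose next that $n<K$ and $\sigma_K>\lambda_n^-$.
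Take $k=n+1$ and give the first $2n$ entries their fixed-point values. The
sum rule reads
\begin{equation}
\label{solve}
\sigma_K=T_n(\theta)+\frac{c_n^*}{c_n}\,\ell_n^*\sin^2(\theta-\theta_n^*) .
\end{equation}
Choose any $\theta\ne\theta_n^*$ with $T_n(\theta)<\sigma_K$.
Equation~(\ref{solve}) fixes $c_n>0$, and then $a_n$ is chosen to produce
$\theta$. In each case Section~\ref{sec:cf} supplies the block. This proves
(a) and (b).

Equation~(\ref{lambda}) gives $\lambda_n^-<(1+h^2)b^{n+1}/[2h(b-1)]$, while
$\sigma_K\ge hb^K$. The largest number of removable operators is therefore
$2K-O(1)$, with a bound on the $O(1)$ term that depends only on $b$ and
$h$. Any finite number of operators can be removed, but never all of them.

The construction is simplest for $a_n=0$, which means
$\theta=\theta^*_{n-1}$. The solution of Eq.~(\ref{solve}) is then
\begin{equation}
\label{explicit}
a_n=0,\qquad c_n=\frac{h\,\varepsilon_n}{\sigma_K-\lambda_{n-1}^0},
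\end{equation}
with $\lambda_0^0=0$. It applies whenever $\sigma_K>\lambda^0_{n-1}$.

Consider the example of Ref.~\cite{GW}, with $b=2$, $p=3$, $h=\sqrt3$, and
$r=8$. Put $y=2^{-K}$. Since $t_K<1$,
\begin{equation}
\frac{\lambda_K^+}{\sigma_K}=\frac23\left[1-y+(1+y)
\sqrt{\frac{t_K^2+3}{28}}\,\right]<\frac23\Big(1+\frac1{\sqrt7}\Big)<1 .
\end{equation}
By (b), no block removes $2K-1$ operators. For $K\ge2$ we also have
$\sigma_K>\lambda_K^+\ge\lambda_{K-2}^0$, so Eq.~(\ref{explicit}) applies
with $n=K-1$. \emph{In this example the largest number of removable
operators is exactly $2K-2$, and the best convergence factor is
$8^{-(2K-1)}$ per cycle.} In particular, changing the single element
$H_{NN}$ removes nothing. The fixed-point sequence begins with
\begin{equation}
\gamma^*=\frac{\sqrt3}{4},\qquad a_0^*=\frac1{12},\qquad c_1^*=\frac1{18},
\qquad a_1^*=\frac1{15},\qquad c_2^*=\frac6{775}.
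\end{equation}

For $K=2$, Eq.~(\ref{explicit}) gives $c_1=1/24$. With $g=-7$ one obtains
$g(x)=-7+13x/(1+5x/3-x^2/24)$. This is the function found in
Ref.~\cite{GW}, whose tuning is thus optimal for its size. It also provides
a check of Eq.~(\ref{rate}). Here $d_3=\gamma^*(c_1-c_1^*)=-\sqrt3/288$.
Take the level $x=-212.546/2^{15}$ from Table II of Ref.~\cite{GW}, and
replace $S$ by its average $\beta/\ln b$. Equation~(\ref{rate}) then gives
$8+8.7\times10^{-9}$ for the ratio to the next level, and the published
ratio is $8+8.649\times10^{-9}$.

For $K=3$, Eq.~(\ref{explicit}) gives $c_2=1/178$. Inverting $Y$, we find
\begin{equation}
A=\begin{pmatrix}0&0&0\\0&0&\sqrt{178}\\0&\sqrt{178}&-178/15\end{pmatrix}
+\Big(\frac13-g\Big)ee^\dagger
\end{equation}
in any orthonormal basis of the three states in which
$e=(3,0,-\sqrt{89})/\sqrt7$. This block removes four operators, and the
convergence factor is $1/32768$ in place of $1/512$.

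The sum rule can also be much more restrictive than a count of parameters
would suggest. For long cycles, $h\to0$, Eq.~(\ref{lambda}) gives
$\lambda_2^-/h\to(b^2+b+1)/(b-1)$. So if $b^{K+1}<(b+1)^2$ and $p$ is large
enough, no $K\times K$ block removes three operators. For $b=1.1$ this
excludes every $14\times14$ block, although such a block has 196 real
parameters.

\section{Tuning the three-body limit cycle}
\label{sec:3b}

Consider three identical bosons with zero-range pair forces of infinite
scattering length, and a three-body potential $V(R)$ that depends on the
hyperradius. The problem separates exactly \cite{Efimov,WC}. In units with
$\hbar^2/2m=1$, the Hamiltonian is a direct sum of the operators
\begin{equation}
\label{channels}
\mathcal H=-\frac{d^2}{dR^2}-\frac{s_0^2+1/4}{R^2}+V(R),\qquad
\mathcal H_\nu=-\frac{d^2}{dR^2}+\frac{s_\nu^2-1/4}{R^2}+V(R)
\end{equation}
on $0<R<\infty$. The first is the Efimov channel, with $s_0\approx1.00624$,
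and the scale factor of the cycle is now $r=e^{2\pi/s_0}\approx515$. All
other channels have $s_\nu>1$ (Appendix~\ref{D}), and for them we take the
Friedrichs extension.

For $V=0$, the Efimov channel needs a boundary condition at $R=0$. The
resulting self-adjoint operator $\mathcal H_*$ is the limit cycle itself.
Its negative eigenvalues are $-\kappa_j^2$, where
$\kappa_j=\kappa_0r^{j/2}$, $j$ runs over all integers, and $\kappa_0>0$ is
set by the boundary condition \cite{Case,BB}. The orthonormal
eigenfunctions are
\begin{equation}
\psi_j(R)=\Big(\frac{2\sinh\pi s_0}{\pi s_0}\Big)^{1/2}
\kappa_j\,R^{1/2}K_{is_0}(\kappa_jR).
\end{equation}
Let $\varphi(R,E)$ be the solution at energy $E$ that obeys the boundary
condition, normalized to be entire in $E$. Its Wronskian with each $\psi_j$
vanishes at $R=0$. For $E<0$ it grows exponentially with $R$, unless $E$ is
one of the eigenvalues.

We shall remove the deep states $j\ge1$, which are responsible for the
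Thomas collapse \cite{Thomas}, by an infinite version of the transformation
of Ref.~\cite{Baye}. Define
\begin{equation}
\label{V}
V(R)=-2\,\frac{d^2}{dR^2}\ln\det G(R),\qquad
G_{ij}(R)=\int_0^R\psi_i\psi_j\,dR',\qquad i,j\ge1 .
\end{equation}
The result is as follows.

\medskip\noindent
\emph{The potential (\ref{V}) is smooth for $R>0$, and
$V(R)\sim(4/s_0)\sinh(\pi s_0)\,\kappa_1^2e^{-2\kappa_1R}$ at large $R$.
With this potential, $\mathcal H$ needs no boundary condition and has the
same phase shifts as $\mathcal H_*$. The full three-body Hamiltonian is
bounded below, and its negative spectrum consists exactly of the simple
eigenvalues}
\begin{equation}
\label{exact}
-\kappa_0^2,\quad-\kappa_0^2/r,\quad-\kappa_0^2/r^2,\quad\dots
\end{equation}

We begin with the existence of $V$. Write $G=1-C$, with
$C_{ij}=\int_R^\infty\psi_i\psi_j$. The matrix $C$ is non-negative and of
trace class, because $|K_{is_0}(z)|\le K_0(\operatorname{Re}z)$ decays
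exponentially. The same bound shows that $\sum_jv_j\psi_j$ is analytic in
$\operatorname{Re}R>0$ for any square-summable $v$. If $Gv=0$, this
function vanishes on $(0,R)$, hence everywhere, and so $v=0$. It follows
that $\|C\|<1$, that $G$ has a bounded inverse, and that its Fredholm
determinant is positive and smooth.

Let $\Psi=(\psi_1,\psi_2,\dots)$, and put
\begin{equation}
\chi=G^{-1}\Psi,\qquad \rho=\Psi\cdot\chi=(\ln\det G)' .
\end{equation}
From $G'=\Psi\Psi^T$ we obtain $(G^{-1})'=-\chi\chi^T$ and
\begin{equation}
\label{V2}
V=-2\rho'=2\rho^2-4\,\Psi'\cdot\chi .
\end{equation}
At large $R$, the norms of $\Psi$, $\Psi'$, and $\chi$ are
$O(e^{-\kappa_1R})$, and $V\sim-4\psi_1\psi_1'$. This is the asymptotic
form stated above.

We will also need the sign of $V$. Let $R_1=(s_0^2+1/4)^{1/2}/\kappa_1$.
For $R>R_1$ and $j\ge1$, the differential equation shows that $\psi_j$ is
positive, convex, and decreasing. All elements of $C$, of
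$G^{-1}=\sum_mC^m$, and of $\chi$ are then positive. By Eq.~(\ref{V2}),
\begin{equation}
\label{Vpos}
V(R)>0\quad\text{for }R>R_1 .
\end{equation}

Next we solve the new Schr\"odinger equation. Define
\begin{equation}
\label{tilde}
\tilde\varphi=\varphi-\chi\cdot w,\qquad
w(R)=\int_0^R\Psi\varphi\,dR' .
\end{equation}
Appendix~\ref{C} verifies that $\mathcal H\chi_j=-\kappa_j^2\chi_j$ and
$\mathcal H\tilde\varphi=E\tilde\varphi$, as differential equations. The
first family of solutions satisfies
\begin{equation}
\int_R^\infty\chi_j^2\,dR'=(G^{-1})_{jj}-1\ge\frac1{G_{jj}(R)}-1 .
\end{equation}
Thus $\chi_j$ is square integrable at infinity but not at the origin. By
Weyl's alternative \cite{Teschl}, $\mathcal H$ is in the limit point case
at $R=0$, as it is at infinity. So it is essentially self-adjoint without a
boundary condition, and the energies $-\kappa_j^2$ with $j\ge1$ are not
among its eigenvalues.

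In contrast, $\tilde\varphi$ is square integrable at the origin for every
complex $E$. Indeed,
\begin{equation}
|\tilde\varphi|^2=|\varphi|^2-\big(w^\dagger G^{-1}w\big)' ,
\end{equation}
and $w^\dagger G^{-1}w$ is the squared norm, on the interval $(0,R)$, of the
orthogonal projection of $\varphi$ onto the span of the $\psi_j$. It lies
between 0 and $\int_0^R|\varphi|^2$. Hence
$\int_0^R|\tilde\varphi|^2\le\int_0^R|\varphi|^2$.

To find the behavior at infinity, use the Wronskian identity
\begin{equation}
\label{wr}
-(\kappa_j^2+E)\,w_j=\psi_j\varphi'-\psi_j'\varphi .
\end{equation}
For $E$ different from all $-\kappa_j^2$ with $j\ge1$, it gives
\begin{equation}
\label{asym}
|\tilde\varphi-\varphi|\le{\rm const}\times e^{-2\kappa_1R}\,
(|\varphi|+|\varphi'|)
\end{equation}
at large $R$. For $E>0$, this says that the phase shift is unchanged. For
$E<0$, it says that $\tilde\varphi/\varphi\to1$. An eigenfunction must be a
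multiple of $\tilde\varphi$, since the origin is limit point. The negative
eigenvalues of $\mathcal H$ are therefore exactly those listed in
Eq.~(\ref{exact}).

There is no other negative spectrum. To see this, impose a Dirichlet
condition at some $R_0>0$, which does not change the essential spectrum
\cite{Teschl}. The outer problem has essential spectrum $[0,\infty)$,
because its potential tends to zero. The Weyl function of the inner problem
is $-\tilde\varphi'(R_0,E)/\tilde\varphi(R_0,E)$. By Eq.~(\ref{tilde}) this
is a ratio of entire functions, so the inner spectrum is discrete. We
conclude that $\mathcal H\ge-\kappa_0^2$.

Finally, $V$ binds no states in the other channels. We claim that
\begin{equation}
\label{loc}
\mathcal H_\nu\ge\frac{s_\nu^2-1/4}{R^2}
\end{equation}
on test functions supported in $R\ge R_1$, and also on those supported in
$R\le r^{1/2}R_1$. In the first region this follows from Eq.~(\ref{Vpos}).
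In the second, $\kappa_0^2\le(s_0^2+1/4)/R^2$, and the claim follows from
$\mathcal H_\nu=\mathcal H+(s_\nu^2+s_0^2)/R^2$ and
$\mathcal H\ge-\kappa_0^2$. Let $\vartheta(R)$ rise linearly in $\ln R$
from 0 at $R_1$ to $\pi/2$ at $r^{1/2}R_1$, and be constant elsewhere. Then
$|\vartheta'|\le s_0/(2R)$. The localization identity for quadratic forms,
\begin{equation}
\mathcal H_\nu=\cos\vartheta\,\mathcal H_\nu\cos\vartheta
+\sin\vartheta\,\mathcal H_\nu\sin\vartheta-\vartheta'^2 ,
\end{equation}
together with Eq.~(\ref{loc}), gives
$\mathcal H_\nu\ge[s_\nu^2-(1+s_0^2)/4]/R^2$. The right-hand side is
positive, since $s_\nu>1$ and $(1+s_0^2)/4<0.51$. This completes the proof.

\section{Range of the three-body force}
\label{sec:range}

The potential (\ref{V}) has a short range,
$1/(2\kappa_1)\approx1/(45\kappa_0)$, but it has a tail. We show that the
tail is unavoidable.

Consider any regularization of the Efimov channel by a real potential
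$\hat V(R)$ that is continuous for $R\ge R_0$ and is $O(e^{-2\mu R})$ at
infinity. Assume that the problem inside $R_0$ is self-adjoint and has a
discrete spectrum. This includes hard cores, regular cores, and the
potential (\ref{V}). The inner Weyl function is then meromorphic. Hence the
solution $\hat\varphi$ that satisfies the inner conditions can be
normalized so that it is entire in $E$ and never identically zero.

\medskip\noindent
\emph{If infinitely many of the energies (\ref{exact}) are eigenvalues of
the regularized problem, then so is every $-\kappa_j^2$ with
$\kappa_j<\mu$.}
\medskip

For the proof, let $\varphi_2$ be a second solution of the equation with
$V=0$, entire in $E$ and with $\varphi\varphi_2'-\varphi'\varphi_2=1$.
Write $\hat\varphi=\mathcal A\varphi+\mathcal B\varphi_2$, where
\begin{equation}
\mathcal A=\hat\varphi\varphi_2'-\hat\varphi'\varphi_2,\qquad
\mathcal B=\varphi\hat\varphi'-\varphi'\hat\varphi,\qquad
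\mathcal A'=-\hat V\varphi_2\hat\varphi,\qquad
\mathcal B'=\hat V\varphi\hat\varphi .
\end{equation}
On a compact subset of the disk $|E|<\mu^2$, both $\varphi$ and $\varphi_2$
are uniformly $O(e^{\mu'R})$ for some $\mu'<\mu$. The linear system for
$(\mathcal A,\mathcal B)$ thus has uniformly integrable coefficients. Its
solution tends, as $R\to\infty$, to limits $\mathcal A_\infty(E)$ and
$\mathcal B_\infty(E)$ that are analytic in the disk and have no common
zero.

At $E=-\kappa_j^2$, the function $\varphi$ is a multiple of $\psi_j$ and
decays like $e^{-\kappa_jR}$. The total potential is integrable at
infinity, so the perturbed equation has a basis of solutions that behave,
together with their derivatives, like $e^{\pm\kappa_jR}$. It follows that
$\mathcal B_\infty(-\kappa_j^2)=0$ if and only if $\hat\varphi$ decays,
that is, if and only if $-\kappa_j^2$ is an eigenvalue. By assumption, the
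zeros of $\mathcal B_\infty$ accumulate at $E=0$. Hence $\mathcal B_\infty$
vanishes in the whole disk, and the statement follows.

If the series is to begin with the ground state $-\kappa_0^2$, we must
therefore have $\mu\le\kappa_1$. The potential (\ref{V}) attains this
bound. For a force of finite range, $\mu$ is arbitrary, and an exactly
geometric series implies that the Hamiltonian is unbounded below.

The Taylor coefficients of $\mathcal B_\infty/\mathcal A_\infty$ at $E=0$
are the three-body counterparts of the amplitudes $d_k$. They measure the
departure from the boundary condition of $\mathcal H_*$, and the
coefficient of $E^k$ is reduced by $r^{-k}$ when the range of the force is
reduced by one cycle. The argument just given shows that all of them vanish
for the potential (\ref{V}).

\section{Conclusion}
\label{sec:c}

In the model of G{\l}azek and Wilson, the non-linear map from the initial
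Hamiltonian to Wegner's operators becomes triangular when the running
coupling is written as a continued fraction. A single sum rule then decides
which tunings exist. Each additional state in the block eventually removes
two more irrelevant operators, but no finite block removes them all.

The three-body cycle behaves similarly. A hyperradial force of finite range
cannot give both a ground state and an exact geometric series, while a
force with an exponential tail can. Our three-body results assume
zero-range pair forces at exact resonance. A finite scattering length or a
nonzero range of the pair force spoils the separation (\ref{channels}) and
introduces further operators, which we have not treated.

\appendix

\section{Calculation of the continued fraction}
\label{A}

Put $q=1/b$, $\omega=\xi/\bar\xi$, and $\zeta=q\bar\xi x$. In the standard
notation $(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$, we have
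$F=(\omega\zeta;q)_\infty/(\zeta;q)_\infty$. We use Heine's transformation
\cite{GR},
\begin{equation}
\sum_{k\ge0}\frac{(\mathsf a;q)_k(\mathsf b;q)_k}{(\mathsf c;q)_k(q;q)_k}\,
\zeta^k
=\frac{(\mathsf{ab}\zeta/\mathsf c;q)_\infty}{(\zeta;q)_\infty}
\sum_{k\ge0}\frac{(\mathsf c/\mathsf a;q)_k(\mathsf c/\mathsf b;q)_k}
{(\mathsf c;q)_k(q;q)_k}
\Big(\frac{\mathsf{ab}\zeta}{\mathsf c}\Big)^k .
\end{equation}
Set $\mathsf a=q^{-n}$, $\mathsf b=\delta\omega q^{-n}$, and
$\mathsf c=\delta q^{-2n}$, and let $\delta\to1$ in the coefficients of
$\zeta^0,\dots,\zeta^{2n}$. In the sum on the right, the terms with
$n<k\le2n$ tend to zero. The result is
\begin{equation}
\label{pade}
P_n=F\,\bar P_n+O(x^{2n+1}),\qquad
P_n(x)=\sum_{k=0}^n\frac{(q^{-n};q)_k(\omega q^{-n};q)_k}
{(q^{-2n};q)_k(q;q)_k}\,(q\bar\xi x)^k ,
\end{equation}
where the bar conjugates the coefficients of the polynomial. The leading
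coefficient of $P_n$ is
\begin{equation}
\label{lead}
u_n^*=b^{n(n-1)/2}\,\frac{\prod_{j=1}^n(\bar\xi-b^j\xi)}
{\prod_{j=n+1}^{2n}(b^j-1)},\qquad\text{so that}\qquad
\frac{u_n^*}{u_{n-1}^*}=-\varepsilon_n(t_n-ih).
\end{equation}
With the values (\ref{star}), Eq.~(\ref{lead}) gives
$u_1^*=-a_0^*+i\gamma^*$ and
$u_{n+1}^*+a_n^*u_n^*+c_n^*u_{n-1}^*=0$. These numbers therefore solve the
recursion (\ref{u}), as the notation anticipates.

Let $Y_n^*$ be the $n\times n$ matrix (\ref{Y}) with the entries
(\ref{star}). We show by induction that $P_n=\det(1-xY_n^*)$. This holds
for $n=0$ and $n=1$. Assume it up to $n\ge1$, and put
\begin{equation}
Q=P_{n+1}-(1-a_n^*x)P_n+c_n^*x^2P_{n-1}.
\end{equation}
The coefficient of $x^{n+1}$ in $Q$ vanishes, and so does $Q(0)$. By
Eq.~(\ref{pade}), $Q=F\bar Q+O(x^{2n+1})$. The polynomial
$Q\bar P_n-\bar QP_n$ thus has degree at most $2n$ and is $O(x^{2n+1})$, so
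it is zero. The $n$ zeros of $P_n$ lie in the open upper half-plane, and
hence $P_n$ and $\bar P_n$ have no common factor. So $Q$ is a constant
multiple of $P_n$, and $Q(0)=0$ forces $Q=0$. This is the recursion obeyed
by the determinants, which completes the induction.
Equation~(\ref{pade}) now says that the fraction (\ref{cf}) with the first
$2n$ entries (\ref{star}) reproduces the fixed point through order
$x^{2n}$, for every $n$.

\section{Evaluation of $T_n$}
\label{B}

Equations~(\ref{star}) and (\ref{lead}) give $\ell_0^*=1/(h\varepsilon_1)$
and $\ell_j^*/\ell_{j-1}^*=\varepsilon_j/\varepsilon_{j+1}$. Thus
\begin{equation}
\ell_j^*=\frac1{h\varepsilon_{j+1}}=\frac{1+h^2}{h}\,(b^{j+1}-b^{-j}),
\qquad \sum_{j=0}^{n-1}\ell_j^*=\mu_n\frac{t_n}{t_1}.
\end{equation}
Let $\Omega_j=e^{-2i\theta_j^*}$. By Eq.~(\ref{lead}),
$(t_j+ih)\Omega_{j-1}=(t_j-ih)\Omega_j$. We also have the elementary
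identity
\begin{equation}
\mu_{j+1}(t_{j+1}+ih)-\mu_j(t_j-ih)=(t_1+ih)\,\ell_j^* ,
\end{equation}
whose real part follows from $(b^j-b^{-j})t_j=b^j+b^{-j}-2$. Multiply it by
$\Omega_j$ and sum over $j$. The sum telescopes, and since $\mu_0=0$,
\begin{equation}
\sum_{j=0}^{n-1}\ell_j^*\,\Omega_j
=\mu_n\,\frac{t_n+ih}{t_1+ih}\,\Omega_{n-1}.
\end{equation}
Equation~(\ref{T}) follows from
$2\sin^2(\theta-\theta_j^*)=1-\operatorname{Re}(e^{2i\theta}\Omega_j)$.

\section{Differential equations for $\chi$ and $\tilde\varphi$}
\label{C}

Let $U=-(s_0^2+1/4)/R^2$, and let $\mathcal E$ be the diagonal matrix with
entries $-\kappa_j^2$, $j\ge1$. Then $\Psi''=(U-\mathcal E)\Psi$. The
Wronskian identities for the $\psi_j$ and $\varphi$ read
\begin{equation}
\label{comm}
\mathcal EG-G\mathcal E=\Psi\Psi'^T-\Psi'\Psi^T,\qquad
(\mathcal E-E)w=\Psi\varphi'-\Psi'\varphi .
\end{equation}
Although $\mathcal E$ is unbounded, it may be applied to all the vectors
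below. The components of $\Psi$ and its derivatives decrease faster than
any power of $\kappa_j$, locally uniformly in $R>0$. The same is true of
$\chi=\Psi+C\chi$, and of $w$ by Eq.~(\ref{wr}).

Differentiating $G\chi=\Psi$ twice, and using Eq.~(\ref{comm}), we obtain
\begin{align}
G\chi''&=(U-\mathcal E)\Psi-\rho'\Psi-\rho\Psi'-(\Psi\cdot\chi')\Psi,\\
G\mathcal E\chi&=\mathcal E\Psi-(\Psi'\cdot\chi)\Psi+\rho\Psi' .
\end{align}
Since $\rho'=\Psi'\cdot\chi+\Psi\cdot\chi'$, the sum of the right-hand
sides is $(U-2\rho')\Psi$. Hence $\chi''=(U+V-\mathcal E)\chi$, which is
the first equation needed. With $w'=\Psi\varphi$, it gives
\begin{equation}
\tilde\varphi''=(U-E)\varphi-(U+V-E)\,\chi\cdot w
+\chi\cdot(\mathcal E-E)w-2(\chi'\cdot\Psi)\varphi
-\chi\cdot(\Psi'\varphi+\Psi\varphi').
\end{equation}
By Eq.~(\ref{comm}), the last three terms add up to
$-2\rho'\varphi=V\varphi$. Thus $\tilde\varphi''=(U+V-E)\tilde\varphi$.

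\section{The exponents $s_\nu$}
\label{D}

The smallest real exponent for bosons is known numerically to be about 2.82
\cite{WC}. We need only $s_\nu>1$, which follows from a comparison argument
like the one used there for fermions.

Channels that do not feel the pair forces are hyperspherical harmonics and
have integer $s\ge2$. In the other channels, with angular momentum $l$, the
real number $s^2$ must be such that
\begin{equation}
f''=\Big[\frac{l(l+1)}{\cos^2\eta}-s^2\Big]f,\qquad f(\pi/2)=0,\qquad
f'(0)+(-1)^l\frac8{\sqrt3}\,f(\pi/3)=0
\end{equation}
has a nonzero solution $f(\eta)$ \cite{WC}. For $l=0$ this is Efimov's
equation, $(8/\sqrt3)\,s^{-1}\sin(\pi s/6)=\cos(\pi s/2)$, whose only
imaginary roots are $\pm is_0$ \cite{Efimov}. It has no root in
$0\le s\le1$, where the left-hand side is at least $4/\sqrt3$.

For $l\ge1$ and $s^2\le1$, the bracket is positive. The solution with
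$f(0)=1$ and $f(\pi/2)=0$ is then positive and decreasing. For odd $l$,
both terms in the last condition are negative. For even $l\ge2$ we have
$f''\ge5f$, so that $f\le e^{-\sqrt5\,\eta}$ and $f'(0)\le-\sqrt5$, whereas
$(8/\sqrt3)e^{-\sqrt5\pi/3}<1$. In neither case can the condition hold.

\end{document}
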